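# Sparse domination modulo local classes, and the endpoint theory of the Leray projector

Claude

*Autonomous unpublished manuscript*

**Abstract.** Benea and Bernicot showed that the condition $T1=0$ can be retained in the sparse bound of a Calderón–Zygmund operator. We characterize, with no assumption on a kernel, the linear operators that satisfy a sparse bound modulo an arbitrary local linear class of functions. We also give kernel-free characterizations of two-sided oscillation bounds and of percentile bounds modulo polynomials. For the Leray projector of an elliptic system with measurable coefficients, we find necessary and sufficient conditions for weak type $(1,1)$ and for sparse domination, and we prove a pointwise bound modulo divergence-free fields.

## 1. Introduction

Cubes in $\mathbb R^n$ are open and axis-parallel, and tilings are understood up to null sets. Functions take values in finite-dimensional Hilbert spaces, $(f,g)$ is the $L^2$ pairing, and $L^p_c$ consists of the compactly supported $L^p$ functions. We write
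$$\langle f\rangle_{q,Q}=|Q|^{-1/q}\|f\|_{L^q(Q)},\qquad M_qf(x)=\sup_{Q\ni x}\langle f\rangle_{q,Q},\qquad \operatorname{osc}_Q f=\inf_c\langle f-c\rangle_{1,Q},$$
and $M=M_1$. A family $\mathcal S$ is *$\eta$-sparse* if its cubes contain disjoint sets $E_Q$ with $|E_Q|\ge\eta|Q|$. In every sparse bound the family may depend on the functions, while $\eta$ and the constant may not.

### Known results

Benea and Bernicot [BB] studied which properties of an operator can be kept in a sparse bound. They proved [BB, §4] that a Calderón–Zygmund operator with Hölder kernel and $T1=0$ satisfies
$$|Tf|\lesssim\sum_{Q\in\mathcal S}\operatorname{osc}_Q(f)\,1_Q.\tag{1.1}$$
The strongest extensions I know are the following. All of them assume a regular kernel.

- Lerner [L2] proved (1.1) for Dini kernels.
- For Hölder kernels, Li [Li] proved a bilinear bound with oscillations in both entries. It holds exactly when $T1,T^*1\in L^\infty$.
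- For Hölder kernels, Di Plinio [DP] replaced $\operatorname{osc}_Q f$ by smaller percentile oscillations modulo polynomials, again exactly when $T1\in L^\infty$. This builds on the percentile bound of Conde Alonso, Lorist and Rey [CLR].

The main application in [BB, §7] concerns $L=-\operatorname{div}A\nabla$ when its heat kernel satisfies
$$|K_t(x,y)|+\sqrt t\,|\nabla_{x,y}K_t(x,y)|\lesssim t^{-n/2}e^{-c|x-y|^2/t}.\tag{1.2}$$
Under this hypothesis the Leray projector $\pi_L=A\nabla L^{-1}\operatorname{div}$ has a $(1,1)$ sparse form bound. Both $\pi_L$ and the adjoint of $R_L=\nabla L^{-1/2}$ are then of weak type $(1,1)$.

Under Dini-type conditions on $A$, weak type $(1,1)$ estimates were proved by Dong and Kim [DK], and $(1,1)$ sparse form bounds on domains by Saari, Wang and Wei [SWW]. Away from the endpoint, the role of reverse Hölder inequalities for gradients of solutions is known from [Sh] and [SWW].

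### The main theorem

Fix $1\le r,s<\infty$ with $r<s'$, an exponent $p\in[r,\infty]$, and a linear operator $T:L^p_c\to L^1_{\rm loc}$. The usual $(r,s)$ sparse bound is
$$|(Tf,g)|\lesssim\sum_{Q\in\mathcal S}\langle f\rangle_{r,Q}\langle g\rangle_{s,Q}|Q|\qquad(f\in L^p_c,\ g\in L^\infty_c).\tag{S}$$

A *local class* $\mathcal N$ assigns to each cube a linear subspace $\mathcal N(Q)\subset L^p(Q)$, relatively closed in the $L^r$ norm, such that $h|_P\in\mathcal N(P)$ whenever $h\in\mathcal N(Q)$ and $P\subset Q$. Examples are constants, polynomials of bounded degree, harmonic functions and divergence-free fields. Put
$$d_Q(f)=\inf_{h\in\mathcal N(Q)}\langle f-h\rangle_{r,Q},\qquad \mathcal M_Tf(x)=\sup_{Q\ni x}\langle T(f1_{(3Q)^c})\rangle_{s',Q}.$$
We say that $T$ *passes the test on $\mathcal N$* if, for some $B\ge1$,
$$\langle T(h1_{3Q})\rangle_{s',Q}\le B\langle h\rangle_{r,3Q}\qquad\text{for all cubes }Q\text{ and all }h\in\mathcal N(3Q).$$

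**Theorem 1.** The following are equivalent.

1. $T$ satisfies (S) and passes the test on $\mathcal N$.
2. $T$ and $\mathcal M_T$ are of weak type $(r,r)$, and $T$ passes the test on $\mathcal N$.
3. For each $f\in L^p_c$ there are a sparse family $\mathcal S$ and functions $v_Q\ge0$ vanishing off $Q$ such that $|Tf|\le\sum_{Q\in\mathcal S}v_Q$ a.e. and $\langle v_Q\rangle_{s',Q}\lesssim d_Q(f)$.
4. $|(Tf,g)|\lesssim\sum_{Q\in\mathcal S}d_Q(f)\langle g\rangle_{s,Q}|Q|$ for $f\in L^p_c$ and $g\in L^\infty_c$.

For $s=1$, statement 3 is the pointwise bound $|Tf|\lesssim\sum_{Q\in\mathcal S}d_Q(f)1_Q$.

When $\mathcal N=\{0\}$ and $s=1$, the passage from (S) to a pointwise bound is contained in the work of Laukkarinen and Lorist [LL]. What is new in Theorem 1 is the characterization for nontrivial $\mathcal N$.

### Two refinements

In the next two theorems $r=s=1$.

**Theorem 2.** Let $T$ be bounded on $L^2$, let $p=2$, and let $\mathcal N$ be a local class. The bound
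$$|(Tf,g)|\lesssim\sum_{Q\in\mathcal S}d_Q(f)\operatorname{osc}_Q(g)\,|Q|\qquad(f\in L^2_c,\ g\in L^\infty_c)\tag{1.3}$$
holds if and only if $T$ satisfies (S), $T$ passes the test on $\mathcal N$, and $T^*$ passes the test on constants.

For the percentile bounds, take scalar functions and fix $\tau>0$. Let $\mathcal B(R)$ consist of the functions that vanish off the cube $R$ and whose rescalings to the unit cube have $C^\tau(\mathbb R^n)$ norm at most one. Put
$$[f]_R=\sup_{\varphi\in\mathcal B(R)}\frac1{|R|}\Big|\int f\varphi\Big|,\qquad M^\tau_Zf(x)=\sup_{x\in R\subset Z}[f]_R,$$
$$\rho^\theta_{m,Q}(f)=\inf_{\deg\pi<m}\ \inf\big\{\lambda>0:\ |Q\cap\{M^\tau_{3Q}(f-\pi)>\lambda\}|\le\theta|Q|\big\}.$$
Here $\pi$ is a polynomial, with $\pi=0$ if $m=0$. Up to constants these are the coefficients of [DP], and of [CLR] when $m=0$. We say that $T$ satisfies $(\mathrm P_m)$ if, for some $\theta\in(0,1)$,
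$$|Tf|\lesssim\sum_{Q\in\mathcal S}\rho^\theta_{m,Q}(f)1_Q\qquad(f\in L^\infty_c).$$

**Theorem 3.** Let $m\ge1$. A linear operator $T:L^\infty_c\to L^1_{\rm loc}$ satisfies $(\mathrm P_m)$ if and only if it satisfies $(\mathrm P_0)$ and passes the test on constants.

To compare with the known results, let $T$ be $L^2$-bounded, with a kernel satisfying Hörmander's condition
$$\int_{(3Q)^c}|K(x,y)-K(x',y)|\,dy\lesssim1\qquad(x,x'\in Q).$$
On $Q$, the function $T1$ differs from $T1_{3Q}$ by a constant plus $O(1)$. Also $\langle T1_{3Q}\rangle_{1,Q}\lesssim1$. So for $s=1$ the test on constants says exactly that $T1\in L^\infty$.

Given the usual sparse bound [L1] and the bound of [CLR], Theorems 1–3 therefore contain the three results listed above, up to the choice of a dense class of inputs. They also remove the kernel hypotheses. For example, Li's theorem now holds for Dini kernels. The results of [DP] on derivatives of $Tf$ are not addressed here.

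### The Leray projector

Let $n\ge2$. Let $A(x)$ be a bounded measurable family of linear maps of $\mathbb C^{N\times n}$ with $\operatorname{Re}A\xi\cdot\bar\xi\ge c|\xi|^2$ for some $c>0$. For $F\in L^2$, let $\Pi_AF=\nabla u\in L^2$, where $\operatorname{div}A\nabla u=\operatorname{div}F$.

By the Lax–Milgram lemma, $\Pi_A$ is bounded on $L^2$ and $\Pi_A^*=\Pi_{A^*}$. Since $\pi_L=-A\Pi_A$, pointwise bounds, weak type bounds and (S) are the same for $\pi_L$ and $\Pi_A$.

Call $u\in W^{1,2}(Q)$ *$A$-harmonic* if $\operatorname{div}A\nabla u=0$ in $Q$. For $2\le q\le\infty$, write $A\in RH_q$ if
$$\langle\nabla u\rangle_{q,Q}\lesssim\langle\nabla u\rangle_{2,3Q}\quad\text{for all cubes }Q\text{ and all }A\text{-harmonic }u\text{ in }3Q.$$
Thus $RH_\infty$ is the interior Lipschitz estimate. Finally, let
$$D_Q(F)=\inf\{\langle F-H\rangle_{1,Q}:\ H\in L^2(Q),\ \operatorname{div}H=0\}.$$
This quantity depends only on $\operatorname{div}F$ in $Q$, and it is at most $\operatorname{osc}_QF$.

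**Theorem 4.**

(a) For $1\le r\le2$, $\Pi_A$ is of weak type $(r,r)$ if and only if $A^*\in RH_{r'}$. In particular, weak type $(1,1)$ is equivalent to the Lipschitz estimate for $A^*$ alone.

(b) For $1\le r,s\le2$ with $(r,s)\ne(2,2)$, $\Pi_A$ satisfies (S) if and only if $A^*\in RH_{r'}$ and $A\in RH_{s'}$. In that case the statements of Theorem 1 hold for the class of divergence-free $L^2$ fields. In particular, if $A,A^*\in RH_\infty$, then
$$|\Pi_AF|\lesssim\sum_{Q\in\mathcal S}D_Q(F)1_Q,\qquad |(\Pi_AF,G)|\lesssim\sum_{Q\in\mathcal S}D_Q(F)\operatorname{osc}_Q(G)|Q|.\tag{1.4}$$

(c) For $n\ge3$ there is a real $A$, with $N=1$, such that $\Pi_{A^*}$ is of weak type $(1,1)$ and $\Pi_A$ is not. Neither operator has a $(1,1)$ sparse bound.

By (b), whenever the sparse bound of [BB] holds, so do the stronger bounds (1.4). By (c), part (a) covers operators that no $(1,1)$ sparse theorem can reach.

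**Corollary 5.** Assume $n\ge2$ and (1.2). Then $R_L$ satisfies (1.1), and both bounds in (1.4) hold with $R_L^*$ in place of $\Pi_A$.

## 2. A converse to Lerner's principle

We use two standard facts.

**(F1)** If $\mathcal S$ is $\eta$-sparse, then at most $5^n/\eta$ cubes $R\in\mathcal S$ with $t<\ell(R)\le2t$ meet a given cube of side at most $t$. Indeed, their sets $E_R$ all lie in one cube of side $5t$.

**(F2)** A compact subset of a union of cubes is covered by $\bigcup_k9Q_k$, where the $Q_k$ are finitely many of those cubes and have disjoint triples. This is Vitali's lemma applied to the triples.

Lerner [L1] deduced sparse bounds from weak type bounds for $T$ and $\mathcal M_T$. We reverse this implication, using the classical device of removing a diagonal by random signs.

**Proposition 6.** If $T$ satisfies (S), then $T$ and $\mathcal M_T$ are of weak type $(r,r)$.

*Proof.* Fix $f$ and $\lambda>0$, and put
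$$X=\lambda^{-r}\|f\|_r^r,\qquad U=\{M_rf>\lambda\},\qquad \Phi=\min(M_rf,\lambda).$$
Choose $r<q<s'$. The weak type of $M_r$ gives $|U|\lesssim X$ and $\|\Phi\|_q\lesssim\lambda X^{1/q}$. Since $q'>s$, we also have $\|M_s1_E\|_{q'}\lesssim|E|^{1/q'}$. By Hölder's inequality, a set $E$ of finite measure therefore has $|E|\lesssim X$ as soon as
$$\lambda|E|\lesssim\int\Phi\,M_s1_E.\tag{2.1}$$

Let $E$ be a bounded subset of $\{|Tf|>\lambda\}\setminus U$, and apply (S) with $g=1_ETf/|Tf|$. Every cube $R$ meeting $E$ has $\langle f\rangle_{r,R}\le\inf_R\Phi$ and $\langle g\rangle_{s,R}\le\inf_RM_s1_E$. Sparseness gives (2.1). This proves the claim for $T$.

Next, $\{\mathcal M_Tf>\lambda\}\setminus U$ is covered by cubes $Q\not\subset U$ with $\langle T(f1_{(3Q)^c})\rangle_{s',Q}>\lambda$. By (F2), it suffices to prove (2.1) for $E=\bigcup_kQ_k$, a finite union of such cubes with disjoint triples. Choose bounded $g_k$ vanishing off $Q_k$ with
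$$\langle g_k\rangle_{s,Q_k}=1,\qquad (T(f1_{(3Q_k)^c}),g_k)>\lambda|Q_k|.$$
For independent uniform signs $\epsilon_k$, put
$$f^\epsilon=f-\sum_k\epsilon_kf1_{3Q_k},\qquad g^\epsilon=\sum_k(1+\epsilon_k)g_k.$$
Since $\mathbb E[(1+\epsilon_k)f^\epsilon]=f1_{(3Q_k)^c}$, linearity gives $\lambda|E|\le\mathbb E(Tf^\epsilon,g^\epsilon)$.

Fix the signs and apply (S) to $f^\epsilon,g^\epsilon$. A cube $R$ with nonzero contribution meets some $Q_k$ with $\epsilon_k=1$. For every such $k$, $f^\epsilon$ vanishes on $3Q_k$. Hence $R\not\subset3Q_k$, which forces $\ell(R)>\ell(Q_k)$ and $Q_k\subset3R$. In particular $3R\not\subset U$. Consequently
$$\langle f^\epsilon\rangle_{r,R}\lesssim\langle f\rangle_{r,3R}\le\inf_R\Phi,\qquad \langle g^\epsilon\rangle_{s,R}\le2\Big(\frac{|E\cap3R|}{|R|}\Big)^{1/s}\lesssim\inf_RM_s1_E.$$
Sparseness again gives (2.1). ∎

## 3. A stopping lemma

The following is a variant of the stopping arguments in [L1] and [LLO].

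Put $\varepsilon_n=12^{-n}/4$ and let $1\le q\le\infty$. A *$q$-system* assigns to each cube $Q$ a measurable function $u_Q$, a number $a_Q\ge0$ and a measurable set $\Omega_Q\subset Q$ such that:

- $|\Omega_Q|\le\varepsilon_n|Q|$;
- $|u_Q|\le a_Q$ a.e. on $Q\setminus\Omega_Q$;
- $\langle u_Q-u_P\rangle_{q,P}\le a_Q$ whenever $P\subset Q$, $\ell(P)\le\ell(Q)/2$ and $P\not\subset\Omega_Q$.

A *hull* on the dyadic subcubes of $R_0$ is an inclusion-preserving map $R\mapsto\tilde R$ to cubes, with $R\subset\tilde R$ and $\ell(\tilde R)=\kappa\ell(R)$ for a fixed $\kappa\in\{1,2\}$. Only Section 5 uses a hull other than $\tilde R=R$.

The *successors* of $R$ are the maximal dyadic cubes $P\subset R$ with
$$|\tilde P\cap\Omega_{\tilde R}|>2^{-n-1}|\tilde P|.\tag{3.1}$$
We then write $P\prec R$. Let $\mathcal S(R_0)$ consist of $R_0$ and all its iterated successors, and put
$$v_R=u_{\tilde R}1_R-\sum_{P\prec R}u_{\tilde P}1_P.$$

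**Lemma 7.** Every $q$-system has the following properties.

(a) If $P\prec R$, then $\tilde P\not\subset\Omega_{\tilde R}$. Moreover $\sum_{P\prec R}|P|\le|R|/2$ and $\langle v_R\rangle_{q,R}\le2^na_{\tilde R}$. The family $\mathcal S(R_0)$ is $\frac12$-sparse, and $u_{\tilde R_0}1_{R_0}=\sum_{R\in\mathcal S(R_0)}v_R$ a.e.

(b) Let $Q_0\subset Q_1\subset\cdots$ exhaust $\mathbb R^n$, each cube being a dyadic child of the next. If $u_{Q_k}\to u$ a.e., then $|u|\le\sum_{Q\in\mathcal S}|v_Q|$ a.e. for a $\frac18$-sparse family $\mathcal S$ and functions $v_Q$ vanishing off $Q$ with $\langle v_Q\rangle_{q,Q}\le2^na_Q$.

*Proof.* (a) The successors of $R$ lie in $\{M1_{\Omega_{\tilde R}}>2^{-n-1}\}$. This set has measure at most $3^n2^{n+1}\varepsilon_n|\tilde R|\le|R|/2$. In particular, successors are proper subcubes.

The dyadic parent of a successor $P$ fails (3.1), so $|\tilde P\cap\Omega_{\tilde R}|\le|\tilde P|/2$. Hence $\tilde P\not\subset\Omega_{\tilde R}$, and so $\langle v_R\rangle_{q,P}\le2^na_{\tilde R}$.

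By Lebesgue's density theorem the successors cover almost all of $R\cap\Omega_{\tilde R}$. Thus $|v_R|\le a_{\tilde R}$ a.e. on the rest of $R$. The $k$th generation has measure at most $2^{-k}|R_0|$, so at almost every point the sum of the $v_R$ is finite and telescopes.

(b) Use $\tilde R=R$. No dyadic child $P$ of $Q_k$ lies in $\Omega_{Q_k}$, because $2^{-n}>\varepsilon_n$. For $k\ge1$ define $v_{Q_k}=\sum_P(u_{Q_k}-u_P)1_P$, summing over these children. Then $\langle v_{Q_k}\rangle_{q,Q_k}\le a_{Q_k}$.

Let $\mathcal P$ be the tiling of $\mathbb R^n$ formed by $Q_0$ and, for each $k\ge1$, the children of $Q_k$ other than $Q_{k-1}$. By induction,
$$u_{Q_K}1_{Q_K}=\sum_{k=1}^Kv_{Q_k}+\sum_{P\in\mathcal P,\ P\subset Q_K}u_P1_P.$$
Apply (a) to each $P\in\mathcal P$ and let $K\to\infty$. This gives the bound with $\mathcal S=\{Q_k\}_{k\ge1}\cup\bigcup_{P\in\mathcal P}\mathcal S(P)$.

To check sparseness, give $Q_k$ half of each set $E_P$ with $P\in\mathcal P$ and $P\subset Q_k\setminus Q_{k-1}$. It receives measure at least $\frac14(1-2^{-n})|Q_k|\ge\frac18|Q_k|$. ∎

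## 4. Proof of Theorem 1

The implication 1 ⇒ 2 is Proposition 6, and 3 ⇒ 4 is Hölder's inequality.

**2 ⇒ 3.** For each cube $Q$ choose $h_Q\in\mathcal N(3Q)$ such that
$$f_Q:=(f-h_Q)1_{3Q}\quad\text{satisfies}\quad\langle f_Q\rangle_{r,3Q}\le2d_{3Q}(f).$$
If $d_{3Q}(f)=0$, this is possible because $\mathcal N(3Q)$ is closed. Put
$$u_Q=Tf_Q,\qquad a_Q=C_0d_{3Q}(f),\qquad \Omega_Q=Q\cap\{|Tf_Q|+\mathcal M_Tf_Q+3BM_rf_Q>a_Q\}.$$
For large $C_0$, the weak type bounds give $|\Omega_Q|\le\frac12\varepsilon_n|Q|$.

Let $P\subset Q$. Since $h_Q$ restricts to an element of $\mathcal N(3P)$,
$$\langle f_P\rangle_{r,3P}\le2\langle f_Q\rangle_{r,3P},\qquad\langle h_P-h_Q\rangle_{r,3P}\le3\langle f_Q\rangle_{r,3P}.\tag{4.1}$$
We also have
$$f_Q-f_P=f_Q1_{(3P)^c}+(h_P-h_Q)1_{3P}.$$
Applying the test to the last term gives
$$\langle u_Q-u_P\rangle_{s',P}\le\inf_P\big(\mathcal M_Tf_Q+3BM_rf_Q\big).$$
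This is at most $a_Q$ if $P\not\subset\Omega_Q$. So we have an $s'$-system.

Take cubes $Q_k$ as in Lemma 7(b). Once $Q_k$ contains the support of $f$, we have $f-f_{Q_k}=h_{Q_k}1_{3Q_k}$ and $\langle h_{Q_k}\rangle_{r,3Q_k}\le3\langle f\rangle_{r,3Q_k}$. The test gives
$$\|Tf-u_{Q_k}\|_{L^{s'}(Q_k)}\lesssim|Q_k|^{1/s'-1/r}\|f\|_r.$$
The right side is summable in $k$, so $u_{Q_k}\to Tf$ a.e. Lemma 7(b) now gives statement 3, with the sparse family $\{3Q:Q\in\mathcal S\}$.

**4 ⇒ 1.** Condition (S) follows from $d_Q(f)\le\langle f\rangle_{r,Q}$. For the test we use a cutoff argument, as in [L2] and [Li].

Let $f=h1_{3Q}$ with $h\in\mathcal N(3Q)$, and let $g$ be bounded and vanish off $Q$. A cube $R$ contributes to statement 4 only if it meets $Q$ and is not contained in $3Q$. This forces $\ell(R)>\ell(Q)$. By (F1),
$$|(Tf,g)|\lesssim\sum_{j\ge0}(2^{jn}|Q|)^{1-\frac1r-\frac1s}\|f\|_r\|g\|_s\lesssim\langle h\rangle_{r,3Q}\langle g\rangle_{s,Q}|Q|.$$
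The test follows by duality. ∎

**Lemma 8.** Let $r=s=1$. Suppose that $T$ satisfies (S) and passes the test on constants. If $\phi$ is Lipschitz and vanishes off a cube $Q$, then $\|T\phi\|_\infty\lesssim\ell(Q)\operatorname{Lip}(\phi)$.

*Proof.* Normalize so that $\ell(Q)\operatorname{Lip}(\phi)=1$. Then $\operatorname{osc}_R\phi\lesssim\min(\ell(R)/\ell(Q),|Q|/|R|)$ for every cube $R$. Apply the pointwise bound of Theorem 1 and sum over scales using (F1). ∎

## 5. Proof of Theorem 2

Necessity follows from Theorem 1, applied to $T$ and, with $p=\infty$, to $T^*$.

For sufficiency, the obstacle is that $T^*1_P$ need not be bounded. We average over translations of the grid so that $1_P$ becomes a Lipschitz function. The idea of producing splines from random cubes comes from [AH].

**The system.** Use $f_Q,u_Q,a_Q,\Omega_Q$ from Section 4. Let $c_Q$ be the mean of $g$ on $3Q$, and let $b_Q=C_1\operatorname{osc}_{3Q}g$. Add to $\Omega_Q$ the set $Q\cap\{M((g-c_Q)1_{3Q})>b_Q\}$. For large $C_1$ this is still an $\infty$-system. Using (4.1), we get
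$$|c_P-c_Q|\le b_Q,\qquad\|f_P\|_1\lesssim a_Q|P|\qquad\text{if }P\subset Q,\ P\not\subset\Omega_Q.\tag{5.1}$$

**The grid.** Take $\ell_0$ so large that $f$ and $g$ are supported in $(-\ell_0/2,\ell_0/2)^n$. Let $t$ be uniformly distributed in $[0,\ell_0)^n$. The *top cubes* are
$$t+z+(0,\ell_0)^n,\qquad z\in\{-2\ell_0,-\ell_0,0\}^n.$$
They cover the supports. For a dyadic subcube $R=y+(0,\ell)^n$ of a top cube, define
$$\tilde R=\ell\lfloor y/\ell\rfloor+(0,2\ell)^n,$$
with coordinatewise integer parts. Checking a cube and its children in each coordinate shows that this is a hull.

Let $\mathcal S_t$ be the union of the families $\mathcal S(R)$ over the top cubes $R$. For $\tilde R=z+(0,2\ell)^n$ put
$$\phi_{\tilde R}=\ell^{-n}\int_{[0,\ell)^n}1_{z+\sigma+(0,\ell)^n}\,d\sigma.$$
This function vanishes off $\tilde R$ and has Lipschitz constant $O(1/\ell)$. Lemma 8 for $T^*$ gives, for every constant $c$,
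$$|(u_{\tilde R},c\phi_{\tilde R})|=|(f_{\tilde R},T^*(c\phi_{\tilde R}))|\lesssim|c|\,\|f_{\tilde R}\|_1.\tag{5.2}$$

**The expansion.** By the definition of $v_R$,
$$(u_{\tilde R},(g-c_{\tilde R})1_R)=(v_R,g-c_{\tilde R})+\sum_{P\prec R}(u_{\tilde P},(c_{\tilde P}-c_{\tilde R})1_P)+\sum_{P\prec R}(u_{\tilde P},(g-c_{\tilde P})1_P).$$
For $P\in\mathcal S_t$, Lemma 7(a) gives
$$\int_P|u_{\tilde P}|\lesssim\sum_{R\in\mathcal S(P)}\langle f\rangle_{1,3\tilde R}|R|\lesssim\int_PMf.$$
Since $Mf\in L^2$ and the measures of the generations decay geometrically, $\sum_{P\in\mathcal S_t}\int_P|u_{\tilde P}|$ is bounded uniformly in $t$. As $g$ is bounded, we may iterate the identity above and later take expectations term by term. We obtain $(Tf,g)=I_0+I_1+I_2$, where
$$I_0=\sum_{R\text{ top}}\big[(T(f-f_{\tilde R}),g1_R)+(u_{\tilde R},c_{\tilde R}1_R)\big],$$
$$I_1=\sum_{R\in\mathcal S_t}(v_R,g-c_{\tilde R}),\qquad I_2=\sum_{R\in\mathcal S_t}\sum_{P\prec R}(u_{\tilde P},(c_{\tilde P}-c_{\tilde R})1_P).$$

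**The estimates.** Put $\Sigma_t=\sum_{R\in\mathcal S_t}a_{\tilde R}b_{\tilde R}|R|$. Lemma 7(a) gives $|I_1|\lesssim\Sigma_t$.

The hulls of the top cubes do not depend on $t$, and their triples contain the supports. Moreover $\mathbb E1_R=\phi_{\tilde R}$ for these cubes. The test on $\mathcal N$ and (5.2) therefore give $|\mathbb EI_0|\lesssim\ell_0^{-n}\|f\|_1\|g\|_1$.

For $I_2$, consider the terms with a fixed side length $\ell(P)=\ell$. Write $t=t'+\sigma$ with $t'\in\ell\mathbb Z^n$ and $\sigma\in[0,\ell)^n$. Given $t'$, the variable $\sigma$ is uniform.

Varying $\sigma$ translates all grid cubes of side at least $\ell$ without changing their hulls or their inclusions. By (3.1), it therefore does not change which of these cubes are selected, or the relation $\prec$ among them. So averaging in $\sigma$ simply replaces $1_P$ by $\phi_{\tilde P}$.

By (5.1) and (5.2), each resulting term is $O(a_{\tilde R}b_{\tilde R}|P|)$. Summing over $\ell$ gives $|\mathbb EI_2|\lesssim\mathbb E\Sigma_t$.

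For each $t$ the family $\{3\tilde R:R\in\mathcal S_t\}$ is $\frac12 6^{-n}$-sparse. Letting $\ell_0\to\infty$, we bound $|(Tf,g)|$ by a constant times the supremum of the sums in (1.3) over such families. A nearly extremal family gives (1.3). ∎

**Remark.** For $n\ge3$, the constants in Theorem 2 cannot be replaced by an arbitrary second local class.

Let $Tf=(\partial_1\zeta)*f$, where $0\le\zeta\in C_c^\infty((-1,1)^n)$ and $\zeta(0)>0$. Let $\mathcal N$ consist of the functions independent of $x_1$. Then (S) holds. Both $T$ and $T^*$ pass the test on $\mathcal N$: the tested function vanishes on $Q$ if $\ell(Q)\ge1$, and it is always $O(\|h\|_{L^1(3Q)})$.

Let $f$ and $g$ be the indicators of $(0,2a)\times(0,1)^{n-1}$ and $(-a,a)\times(0,1)^{n-1}$. For large $a$, $(Tf,g)$ is a positive constant. But $d_Q(f)d_Q(g)\ne0$ forces $\ell(Q)\ge a$. So by (F1), $\sum_{Q\in\mathcal S}d_Q(f)d_Q(g)|Q|\lesssim a^{2-n}\to0$.

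## 6. Proof of Theorem 3

Since $[f]_R\le\langle f\rangle_{1,R}$, the weak type of $M$ gives
$$\rho^\theta_{m,Q}(f)\lesssim\theta^{-1}\inf_{\deg\pi<m}\langle f-\pi\rangle_{1,3Q}.$$
Also $\rho^\theta_{m,Q}\le\rho^\theta_{0,Q}$. Together with Theorem 1, these two facts prove necessity. The first also shows that $(\mathrm P_0)$ implies (S).

Now assume $(\mathrm P_0)$ at level $\theta_0$, and the test on constants. Write $M^\tau=M^\tau_{\mathbb R^n}$. Implicit constants below do not depend on the parameters $\theta<5^{-n}$ and $\Lambda>1$, which are chosen at the end.

Let $\psi_Q\in C_c^\infty(3Q)$ be rescalings of one function, with $\psi_Q=1$ on $2Q$. Multiplying test functions by $\psi_P$ shows that
$$[f\psi_P]_R\lesssim[f]_R\ \text{ if }\ell(R)\le\ell(P),\qquad[f\psi_P]_R\lesssim\frac{|P|}{|R|}[f]_{3P}\ \text{ if }\ell(R)\ge\ell(P).\tag{6.1}$$

Let $\mathsf P_Q$ be the orthogonal projection onto polynomials of degree less than $m$, with respect to a fixed smooth nonnegative bump weight rescaled to be supported in $Q$. Expanding in an orthonormal basis, and then using Lemma 8, we get
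$$\|\mathsf P_Qf\|_{L^\infty(3Q)}+\|T(\psi_Q\mathsf P_Qf)\|_\infty\lesssim[f]_Q.\tag{6.2}$$

Put $F_Q=(f-\mathsf P_Qf)\psi_Q$ and $u_Q=TF_Q$. If $P\subset Q$ and $\ell(P)\le\ell(Q)/2$, then $3P\subset2Q$, and so
$$F_Q-F_P=(1-\psi_P)F_Q+\psi_P\mathsf P_PF_Q.\tag{6.3}$$
Fix $Q$ and write $F=F_Q$.

**Step 1: the size of $F$.** We claim that, with $\lambda=C\rho^\theta_{m,5Q}(f)$ and $U=\{M^\tau F>\lambda\}$,
$$|U|\le5^n\theta|Q|,\qquad[F]_R\le\lambda|Q|/|R|\quad\text{if }\ell(R)\ge\ell(Q).\tag{6.4}$$

Let $\mu>\rho^\theta_{m,5Q}(f)$. Choose $\pi$ so that $U_0=5Q\cap\{M^\tau_{15Q}(f-\pi)>\mu\}$ has measure at most $5^n\theta|Q|<|Q|$. Then $Q\not\subset U_0$, so $[f-\pi]_Q$ and $[f-\pi]_{3Q}$ are at most $\mu$. By (6.2),
$$|F-(f-\pi)\psi_Q|\lesssim\mu1_{3Q}.$$

If $\ell(R)\ge\ell(Q)$, then (6.1) gives $[F]_R\lesssim\mu|Q|/|R|$. If $\ell(R)<\ell(Q)$, then $[F]_R=0$ unless $R\subset5Q$, and $[F]_R\lesssim[f-\pi]_R+\mu$. Hence $\{M^\tau F>C\mu\}\subset U_0$. Letting $\mu$ decrease proves (6.4).

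If $\lambda=0$, then $F=0$ and we take $\Omega_Q=\varnothing$ and $a_Q=0$. From now on assume $\lambda>0$.

**Step 2: the exceptional set.** Let $U^*=\{M1_U>9^{-n}\theta_0/2\}$. Then $U\subset U^*$ and $|U^*|\lesssim\theta|Q|$. Let $\mathcal F$ consist of the cubes $P\subset Q$ with $P\not\subset U^*$ and
$$\|T((1-\psi_P)F)\|_{L^\infty(P)}>\Lambda\lambda.$$
Put
$$\Omega_Q=Q\cap\Big(U^*\cup\{|TF|>\Lambda\lambda\}\cup\bigcup_{P\in\mathcal F}P\Big),\qquad a_Q=(\Lambda+C)\lambda.$$
By (6.2) and (6.3), the last two conditions for an $\infty$-system hold. It remains to estimate $|\Omega_Q|$.

**Step 3: random signs.** Take finitely many $P_k\in\mathcal F$ with disjoint triples. Set
$$F^\epsilon=F-\sum_k\epsilon_k\psi_{P_k}F,\qquad w_R=\min(1,|Q|/|R|).$$

Fix a cube $R$ and consider the $k$ for which $3P_k$ meets $R$. Boundedly many of them have $\ell(P_k)\ge\ell(R)$. The other $P_k$ lie in $Q\cap5R$ and satisfy $[F]_{3P_k}\le\lambda$. Thus (6.1) gives
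$$[F^\epsilon]_R\lesssim[F]_R+\lambda w_R.$$
If $R\not\subset U$, then $[F]_R\le\lambda w_R$ by (6.4). Also $[F^\epsilon]_R=0$ unless $R$ meets $3Q$. Hence $M^\tau F^\epsilon\lesssim\lambda M1_Q$ off $U$.

If $9R\not\subset U^*$, then $|R\cap U|\le\theta_0|R|/2$. The weak type of $M$ therefore yields
$$\rho^{\theta_0}_{0,R}(F^\epsilon)\lesssim\lambda w_R\qquad\text{whenever }9R\not\subset U^*.\tag{6.5}$$

Let $\mathcal S^\epsilon$ be the family given by $(\mathrm P_0)$ for $F^\epsilon$, and put
$$W^\epsilon=\sum_{R\in\mathcal S^\epsilon,\ R\cap Q\ne\varnothing}w_R1_{9R}.$$
Then $\int_QW^\epsilon\lesssim|Q|$. This follows from sparseness for $\ell(R)\le\ell(Q)$, and from (F1) for larger cubes.

If $\epsilon_k=1$, then $F^\epsilon=0$ on $2P_k$. A cube $R$ that meets $P_k$ and has $\rho^{\theta_0}_{0,R}(F^\epsilon)\ne0$ must then satisfy $\ell(R)>\ell(P_k)/4$. Thus $P_k\subset9R$, so (6.5) applies, and
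$$\|TF^\epsilon\|_{L^\infty(P_k)}\lesssim\lambda\inf_{P_k}W^\epsilon.$$
Since $(1-\psi_{P_k})F=\mathbb E[(1+\epsilon_k)F^\epsilon]$, we obtain
$$\Lambda\lambda\sum_k|P_k|\lesssim\lambda\,\mathbb E\int_QW^\epsilon\lesssim\lambda|Q|.$$
By (F2), the union of $\mathcal F$ has measure $O(|Q|/\Lambda)$.

Taking no cubes $P_k$ at all, (6.5) gives $|TF|\lesssim\lambda W$ a.e. on $Q\setminus U^*$, where again $\int_QW\lesssim|Q|$. Altogether,
$$|\Omega_Q|\lesssim(\theta+\Lambda^{-1})|Q|.$$
Choose $\theta$ small and $\Lambda$ large. We then have an $\infty$-system.

Finally, for the cubes $Q_k$ of Lemma 7(b) and large $k$, (6.2) gives $\|Tf-u_{Q_k}\|_\infty\lesssim\|f\|_1/|Q_k|\to0$. That lemma proves $(\mathrm P_m)$, with the family $\{5Q:Q\in\mathcal S\}$. ∎

## 7. Elliptic systems

Caccioppoli's inequality and the Sobolev–Poincaré inequality give
$$\langle\nabla u\rangle_{2,P}\lesssim\langle\nabla u\rangle_{2n/(n+2),2P}$$
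whenever $u$ is $A$-harmonic in $2P$. When such a weak reverse Hölder inequality holds on all subcubes, the exponent on the right may be replaced by any positive exponent [IN, Theorem 2]. We take $1/2$.

Tiling $Q$ by cubes of side $\ell(Q)/8$, we deduce that $A\in RH_q$ implies
$$\langle\nabla u\rangle_{q,Q}\lesssim\langle\nabla u\rangle_{1/2,2Q}\qquad\text{for }A\text{-harmonic }u\text{ in }2Q.\tag{7.1}$$
For $q=2$ this holds for every $A$.

We also use Kolmogorov's inequality: if $\Pi_A$ is of weak type $(r,r)$, then
$$\langle\Pi_AF\rangle_{1/2,Q}\lesssim|Q|^{-1/r}\|F\|_r.\tag{7.2}$$

### Proof of Theorem 4(a)

*Sufficiency.* Assume $A^*\in RH_{r'}$. Let $F\in L^2_c$, $\lambda>0$ and $U=\{M_rF>\lambda\}$. Take a Whitney tiling $\{Q_j\}$ of $U$ for which the cubes $2Q_j$ lie in $U$ and have bounded overlap. A fixed dilate of each $Q_j$ leaves $U$, so $\langle F\rangle_{r,Q_j}\lesssim\lambda$.

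Let $\mathcal H_j\subset L^2(2Q_j)$ be the closed subspace of gradients of $A^*$-harmonic functions. Let $F_j$ be the orthogonal projection of $F1_{Q_j}$ onto $\mathcal H_j$, extended by zero. By (7.1) for $A^*$,
$$\|F_j\|_2^2=(F1_{Q_j},F_j)\le|Q_j|\langle F\rangle_{r,Q_j}\langle F_j\rangle_{r',Q_j}\lesssim\lambda|Q_j|^{1/2}\|F_j\|_2.$$
Hence $F'=F1_{U^c}+\sum_jF_j$ converges in $L^2$, and
$$\|F'\|_2^2\lesssim\lambda^{2-r}\|F\|_r^r+\lambda^2|U|\lesssim\lambda^{2-r}\|F\|_r^r.$$

If $G\in L^2$ vanishes on $U$, then the restriction of $\Pi_{A^*}G$ to $2Q_j$ belongs to $\mathcal H_j$. Therefore
$$(\Pi_A(F-F'),G)=\sum_j(F1_{Q_j}-F_j,\Pi_{A^*}G)=0.$$
So $\Pi_AF=\Pi_AF'$ a.e. off $U$. Chebyshev's inequality gives
$$|\{|\Pi_AF|>\lambda\}|\lesssim|U|+\lambda^{-2}\|F'\|_2^2\lesssim\lambda^{-r}\|F\|_r^r.$$

*Necessity.* Assume that $\Pi_A$ is of weak type $(r,r)$ on $L^\infty_c$. Let $u$ be $A^*$-harmonic in $3Q$. Let $F$ be bounded and vanish off $Q$, and put $\nabla v=\Pi_AF$. Normalize $u$ and $v$ to have mean zero on the connected annulus $V=3Q\setminus\overline{2Q}$.

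With $\psi=\psi_Q$ as in Section 6, the two equations give
$$(F,\nabla u)=(A\nabla v,\nabla(\psi u)),\qquad 0=(A\nabla(\psi v),\nabla u).$$
Subtract them and use Poincaré's inequality on $V$:
$$|(F,\nabla u)|=\big|(A\nabla v,u\otimes\nabla\psi)-(A(v\otimes\nabla\psi),\nabla u)\big|\lesssim\|\nabla v\|_{L^2(V)}\|\nabla u\|_{L^2(V)}.$$

Tile $V$ by cubes $P$ of side $\ell(Q)/2$. Each $2P$ is disjoint from $Q$, so $v$ is $A$-harmonic there. By (7.1) with $q=2$ and by (7.2), $\langle\nabla v\rangle_{2,P}\lesssim\langle F\rangle_{r,Q}$. Thus
$$|(F,\nabla u)|\lesssim|Q|\langle F\rangle_{r,Q}\langle\nabla u\rangle_{2,3Q}.$$
Taking the supremum over $F$ gives $A^*\in RH_{r'}$. ∎

### Proof of Theorem 4(b)

Suppose that (S) holds. By Proposition 6, $\Pi_A$ is of weak type $(r,r)$ and $\Pi_{A^*}$ is of weak type $(s,s)$ on $L^\infty_c$. The necessity argument above gives both reverse Hölder conditions.

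Conversely, assume both conditions. By (a), $\Pi_A$ is of weak type $(r,r)$. On $3Q$, the field $\Pi_A(F1_{(3Q)^c})$ is the gradient of an $A$-harmonic function. So (7.1) and (7.2) give
$$\langle\Pi_A(F1_{(3Q)^c})\rangle_{s',Q}\lesssim\langle\Pi_AF\rangle_{1/2,2Q}+\langle F\rangle_{r,3Q}.$$
Hence $\mathcal M_{\Pi_A}F\lesssim M_{1/2}(\Pi_AF)+M_rF$. Since $M_{1/2}$ is bounded on $L^{r,\infty}$, the operator $\mathcal M_{\Pi_A}$ is of weak type $(r,r)$.

If $H\in L^2(3Q)$ is divergence-free, then $\Pi_A(H1_{3Q})$ is also the gradient of an $A$-harmonic function on $3Q$. The same two inequalities give
$$\langle\Pi_A(H1_{3Q})\rangle_{s',Q}\lesssim\langle H\rangle_{r,3Q}.$$
This verifies statement 2 of Theorem 1, and hence all four statements.

When $r=s=1$, the same argument applies to $A^*$. Constant fields are divergence-free, so Theorem 2 gives the second bound in (1.4). ∎

### Proof of Theorem 4(c)

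Let $\beta(x)=1_{(0,1)^2}(x_1,x_2)$ and $A\xi=\xi+\beta\xi_1e_3$. Then $\operatorname{Re}A\xi\cdot\bar\xi\ge|\xi|^2/2$.

We first show that $A\in RH_\infty$. Let $u$ be $A$-harmonic in $3Q$. Since $A$ is independent of $x_3$, difference quotients show that $\partial_3u$ is locally $A$-harmonic. The equation for $u$ then reads
$$\Delta u=-\beta\,\partial_1\partial_3u.$$
Suppose that $A\in RH_q$ for some $q<\infty$. A covering by small cubes and Caccioppoli's inequality give
$$\ell(Q)\langle\Delta u\rangle_{q,\frac32Q}\lesssim\ell(Q)\langle\nabla\partial_3u\rangle_{2,2Q}\lesssim\langle\nabla u\rangle_{2,3Q}.$$
The interior $W^{2,q}$ estimate for $\Delta$ and Sobolev's embedding now give $A\in RH_{q_1}$ for every $q_1\in[q,\infty]$ with $1/q_1>1/q-1/n$. Starting from $q=2$, we reach $RH_\infty$ in finitely many steps.

Next we show that $A^*\notin RH_\infty$. We have $A^*\xi=\xi+\beta\xi_3e_1$. On $\mathbb R^2$, let $\Gamma=\frac1{2\pi}\log|\cdot|$ and $w=-\partial_1(\Gamma*\beta)$. Then $\nabla w\in L^2(\mathbb R^2)$ and $\Delta w=-\partial_1\beta$. So $x_3+w(x_1,x_2)$ is $A^*$-harmonic on every cube.

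The distribution $\partial_1\partial_2\beta$ is a signed sum of Dirac masses at the four corners of the square. Hence $\partial_2w=-\Gamma*\partial_1\partial_2\beta$ is unbounded near these corners, and $A^*\notin RH_\infty$. Parts (a) and (b) finish the proof. ∎

### Proof of Corollary 5

Under (1.2), $R_L$ is bounded on $L^2$ and satisfies the $(1,1)$ sparse form bound for all pairs of $L^2$ functions ([BFP]; see [BB, §7.1]). By Theorems 1 and 2, it suffices to test $R_L$ on constants and $R_L^*$ on divergence-free fields.

We use the standard identities $R_L=c\int_0^\infty\nabla e^{-tL}\,t^{-1/2}dt$ and $e^{-tL}1=1$ (see [A]). Let $x\in Q$ and $\ell=\ell(Q)$. By (1.2) and the second identity,
$$|\nabla e^{-tL}1_{3Q}(x)|\lesssim t^{-1/2}\min\big(e^{-c\ell^2/t},\ \ell^nt^{-n/2}\big).$$
The integral of the right side against $t^{-1/2}dt$ is $O(1)$. This is the test on constants.

Now let $H$ be divergence-free in $3Q$. It annihilates $\nabla_y\big(\psi_Q(y)\overline{K_t(y,x)}\big)$, so
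$$|e^{-tL^*}\operatorname{div}(H1_{3Q})(x)|=\Big|\int_{3Q}H\cdot\nabla_y\big((1-\psi_Q)\overline{K_t(y,x)}\big)\,dy\Big|\lesssim\|H\|_{L^1(3Q)}\,t^{-n/2}(t^{-1/2}+\ell^{-1})e^{-c\ell^2/t}.$$
Since $n\ge2$, the integral of the right side against $t^{-1/2}dt$ is $O(\langle H\rangle_{1,3Q})$. This is the second test. ∎
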